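\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\kp}{\mathsf{KP}}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\ac}{\Sigma^1_1\mbox{-}\mathsf{AC}}
\newcommand{\ca}{\Pi^1_1\mbox{-}\mathsf{CA}}
\newcommand{\cas}{(\ca^*)}
\newcommand{\BH}{\mathcal{BH}}
\newcommand{\TI}{\mathit{TI}({<}\BH)}
\newcommand{\ltwo}{\mathrm{L}_2}
\newcommand{\ltset}{\mathcal{L}^{set}_2}
\newcommand{\om}{\underline{\omega}}
\newcommand{\emp}{\underline{\varnothing}}
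\newcommand{\FinOrd}{\mathit{FinOrd}}
\newcommand{\str}[1]{\mathbin{|_{#1}}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Admissible extensions via cuts in the\\ ordinal notations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
In this paper we give a short proof of the theorem of J\"ager and Rathjen that Kripke-Platek set theory with $\Pi^1_1$ comprehension, $\kp+\cas$, is conservative over $\ca+\TI$ for all sentences of second order arithmetic. The idea is to keep the numbers and sets of a model of the latter theory, and to let the set-theoretic universe above them end at a suitable cut in the ordinal notations of that model.

The cut is produced by a game of questions and answers. Two elementary lemmas about this game replace the ordinal analysis of ramified set theory and its formalization. No earlier ordinal analysis is presupposed, and the argument applies to every theory that contains $\atr$.
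\end{abstract}

\section{Introduction}

In this paper we reprove the main theorem of J\"ager and Rathjen \cite{jr}: every sentence of second order arithmetic that is provable in $\kp+\cas$ follows from $\Pi^1_1$ comprehension together with transfinite induction along the proper initial segments of the Bachmann-Howard ordinal $\BH$.

The original proof embeds the set theory into an infinitary ramified calculus with operator controlled derivations. It establishes cut elimination, boundedness and collapsing for this calculus, and then refines the results so as to bound the lengths of formulas. Finally, the analysis is formalized in second order arithmetic, where a partial truth definition shows the collapsed derivations to be sound.

We construct a model instead. Our guide is the truncation lemma, according to which the well-founded part of a model of $\kp$ is admissible; see Barwise \cite{barwise}. In a model of second order arithmetic we look for an initial segment $I$ of the ordinal notations that behaves like a well-founded part. It should appear well-founded even to formulas that mention $I$, while formulas that do not mention $I$ should be unable to tell where it ends. The trees with heights in $I$ then form a model of $\kp$ with the same numbers and the same sets of numbers. The first property of $I$ yields $\in$-induction and the second yields collection.

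This separates the set theory from the ordinal analysis. The construction of $I$ involves neither set-theoretic axioms nor $\Pi^1_1$ comprehension, and it comes down to two lemmas with three cases each, Lemmas~\ref{l:back} and~\ref{l:collapse}. Apart from compactness and completeness, we quote only the elementary properties of the notation system, the existence of recursively saturated models, and textbook facts about $\atr$.

The next two sections fix the theories and the notations. Section~\ref{s:cuts} constructs $I$, and Section~\ref{s:reduction} builds the model of $\kp$ and derives the conservation result, Theorem~\ref{t:main}. The last section treats other base theories and describes the origins of the ideas that we use.

\section{$\kp$ and $\cas$}

We use the formulation of \cite{jr}. The language $\ltset$ has set variables $x,y,z,\ldots$, unary relation variables $U,X,Y,Z,\ldots$, the symbol $\in$, and set constants $\emp$ and $\om$. Variables of both sorts may be quantified. The formula $a=b$ abbreviates $(\forall x\in a)(x\in b)\land(\forall x\in b)(x\in a)$. A formula is $\Delta_0$ if all its quantifiers are bounded set quantifiers; it may have free variables of both sorts. The $\Delta_0$ formula $\FinOrd[a]$ says that $a$ is a transitive set of transitive sets, and that $a$ and each of its elements is either $\emp$ or of the form $x\cup\{x\}$.

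The axioms of $\kp$ are the following, where $D$ is $\Delta_0$ and $A$ is any $\ltset$ formula.
\[
\begin{array}{ll}
\mbox{(Equality)} & a=b\land D[a]\to D[b].\\[0.5ex]
\mbox{(Sub $\om$)} & U(a)\to a\in\om.\\[0.5ex]
\mbox{(Pair)} & \exists z(a\in z\land b\in z).\\[0.5ex]
\mbox{(Union)} & \exists z(\forall y\in a)(\forall x\in y)(x\in z).\\[0.5ex]
\mbox{(Empty set)} & (\forall x\in\emp)(x\neq x).\\[0.5ex]
\mbox{(Infinity)} & a\in\om\leftrightarrow\FinOrd[a].\\[0.5ex]
\mbox{($\Delta_0$-Sep)} & \exists z(z=\{x\in a:D[x]\}).\\[0.5ex]
\mbox{($\Delta_0$-Col)} & (\forall x\in a)\exists yD[x,y]\to\exists z(\forall x\in a)(\exists y\in z)D[x,y].\\[0.5ex]
\mbox{($\in$-Ind)} & \forall x((\forall y\in x)A[y]\to A[x])\to\forall xA[x].
\end{array}
\]
The additional schema, again for $\Delta_0$ formulas $D$ with arbitrary parameters, is
\[
\exists Z(\forall x\in\om)(Z(x)\leftrightarrow\forall YD[x,Y]). \tag*{$\cas$}
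\]

For the language $\ltwo$ of second order arithmetic and its subsystems we refer to Simpson \cite{simpson}. The \emph{natural translation} $\Fcal_0$ of an $\ltwo$ formula $\Fcal$ restricts the number variables to $\om$, reads the set variables as relation variables, and replaces the arithmetical symbols by their usual set-theoretic definitions.

\section{Ordinal notations}

The notation system is also that of \cite{jr}; it is due to Buchholz \cite{buchholz86,buchholz92}. Put $\Omega:=\aleph_1$. By recursion on $\alpha$, let $C(\alpha,\beta)$ be the closure of $\beta\cup\{0,\Omega\}$ under addition, exponentiation to base $\omega$, and the restriction of $\psi$ to arguments below $\alpha$, and let $\psi(\alpha)$ be the least $\beta$ with $C(\alpha,\beta)\cap\Omega=\beta$. Then $\BH:=\psi(\varepsilon_{\Omega+1})$. We write $C(\sigma)$ for $C(\sigma,0)$ and call $\sigma$ \emph{normal} if $\sigma\in C(\sigma)$. We shall apply $\psi$ to normal arguments only.

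\begin{lemma}\label{l:psi}
Let $\sigma$ and $\tau$ be normal.
\begin{enumerate}[(1)]
\item $C(\sigma)$ contains $0$ and $\Omega$ and is closed under sums, products and $\alpha\mapsto\omega^\alpha$.
\item If $\sigma\leq\alpha$, then $C(\sigma)\subseteq C(\alpha)$.
\item $\psi(\sigma)$ is an $\varepsilon$-number below $\Omega$, and $C(\sigma)\cap\Omega=\psi(\sigma)$.
\item If $\sigma<\tau$, then $\psi(\sigma)<\psi(\tau)$.
\end{enumerate}
\end{lemma}

These are the basic facts from \cite{buchholz86,buchholz92}. Products may be included in (1) because $C(\sigma)$ contains the Cantor normal form exponents of its elements, and a product is computed from the exponents of its factors by sums and powers of $\omega$.

The elements of $C(\varepsilon_{\Omega+1})$ are represented by terms in the usual primitive recursive way. For these terms Lemma~\ref{l:psi} and the algebraic laws of ordinal arithmetic are elementary statements, provable in $\aca$. From now on $\xi$ and $\eta$ range over the notations \emph{below} $\Omega$, whereas $\alpha,\beta,\rho,\sigma,\tau$ range over all notations.

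Let $\omega_0[\alpha]:=\alpha$ and $\omega_{n+1}[\alpha]:=\omega^{\omega_n[\alpha]}$. The schema $\TI$ consists of the formulas
\[
\forall\xi((\forall\eta<\xi)B[\eta]\to B[\xi])\to(\forall\xi<\psi(\omega_n[\Omega+1]))B[\xi]
\]
for all $\ltwo$ formulas $B$ and all standard $n$. We use it in the following form: in a model of $\aca+\TI$, \emph{a definable class of notations that contains a standard notation below $\Omega$ has a least element}. Throughout, ``definable'' allows parameters.

\section{Admissible cuts}\label{s:cuts}

We regard the variables $\xi,\eta$ as a third sort of variables of $\ltwo$, and obtain $\ltwo(I)$ by adding the atomic formulas $\xi\in I$.

\begin{definition}
Let $\M$ be a model of $\aca$. A collection $I$ of notations of $\M$ below $\Omega$ is an \emph{admissible cut} if it has the following properties.
\begin{enumerate}
\item[(I1)] $\omega\in I$, and $\eta<\xi\in I$ implies $\eta\in I$.
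\item[(I2)] Every class definable in $\M$ that contains all $\xi\notin I$ contains some $\xi\in I$.
\item[(I3)] Every nonempty subclass of $I$ definable in $(\M,I)$ has a least element.
\end{enumerate}
\end{definition}

These conditions are expressed by a set of $\ltwo(I)$ sentences. The aim of this section is to show that they are consistent with the theory of any model of $\aca+\TI$.

\subsection{The game}\label{ss:game}

It is convenient to have just one logical operation, for which we take Sch\"onfinkel's stroke \cite{schoenfinkel}. The \emph{stroke formulas} of \emph{rank} $0$ are the $\ltwo$ formulas and the formulas $\xi\in I$. If $A$ and $B$ are stroke formulas and $v$ is a variable of any sort, then
\[
A\str{v}B,\qquad\mbox{with the meaning}\qquad\neg\exists v(A\land B),
\]
is a stroke formula, whose rank is the maximum of the ranks of $A$ and $B$ plus one. For a fresh variable $v$ it expresses $\neg(A\land B)$. Hence every $\ltwo(I)$ formula is equivalent to a stroke formula.

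Fix a model $\M$ of $\aca+\TI$ and a finite set $\Phi$ of stroke formulas that contains $\xi\in I$, and contains $A$ and $B$ whenever it contains $A\str{v}B$. Let $m$ be the largest rank in $\Phi$, and put
\[
e(\alpha):=\omega^{(\Omega+1)\cdot\alpha},\qquad
\gamma:=e^m(\omega),\qquad
\delta:=\psi(\omega^\gamma),
\]
where $e^m$ is the $m$-th iterate of $e$. Note that $\gamma\in C(0)$ and that $\delta$ is standard.

A \emph{question} is the result of replacing the free variables of a member of $\Phi$ by elements of $\M$. For a question $S=A[v]\str{v}B[v]$ and a value $b$ of $v$, the \emph{weight} of $b$ is
\[
|b|_S:=\begin{cases} b&\mbox{if $A[v]$ is the formula $v\in I$},\\ 0&\mbox{otherwise}.\end{cases}
\]
The \emph{claims} are the questions, the expressions $\eta\notin I$, and the expressions $S^\xi$ for questions $S$ of positive rank. The claim $\eta\notin I$ has rank $0$. The claim $S^\xi$ has the rank of $S$ and is read as ``$S$ has no counterexample of weight below $\xi$''. Accordingly, we also write $S^\Omega$ for $S$.

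A \emph{position} is a set of claims that is finite in the sense of $\M$. The game begins at
\[
p_0:=\{\omega\in I,\ \delta\notin I\}.
\]
In each round the attacker asks a question, and the defender adds an answer to the position. The defender has to avoid contradictory positions.

\begin{definition}
The \emph{answers} to a question $S$ are the following sets of claims.
\begin{enumerate}
\item If $S$ belongs to $\ltwo$, the only answer is $\{S\}$ if $S$ is true, and $\varnothing$ if $S$ is false.
\item If $S$ is $\xi\in I$, the answers are $\{S\}$ and all $\{\eta\notin I\}$ with $\eta<\xi$.
\item If $S$ is $A[v]\str{v}B[v]$, the answers are $\{S\}$ and all $\{A[b],\,B[b],\,S^{|b|_S}\}$.
\end{enumerate}
A set of claims is \emph{contradictory} if it contains
\begin{enumerate}
\item[(C1)] a false $\ltwo$ sentence, or
\item[(C2)] claims $\xi\in I$ and $\eta\notin I$ with $\eta\leq\xi$, or
\item[(C3)] claims $S^w$, $A[b]$ and $B[b]$, where $S=A[v]\str{v}B[v]$ and $|b|_S<w\leq\Omega$.
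\end{enumerate}
\end{definition}

For a position $p$, let $H(p)$ be the set of notations generated in $\M$ by sums, products and $\alpha\mapsto\omega^\alpha$ from $0$, $\Omega$, and those $\xi$ for which $p$ contains the claim $\xi\in I$.

Claims, positions and finite sequences of them are coded by sets of $\M$, and $H(p)$ is arithmetical in the code of $p$. Since $\Phi$ is a standard finite set, the truth of the $\ltwo$ questions is definable by a finite case distinction. So all notions just introduced are definable in $\M$.

The next definition describes a winning strategy for the attacker, together with an ordinal bound on the time it needs.

\begin{definition}
Let $k\leq m$ and $\alpha_0\in H(p_0)$. A \emph{$k$-attack of height $\alpha_0$} is a relation $R$ between positions and notations, definable in $\M$, such that $R(p_0,\alpha_0)$ and the following holds.
\begin{enumerate}
\item[$(*)$] If $R(p,\alpha)$ and $p$ is not contradictory, then there are a question $S$ of rank $\leq k$ and a $\beta\in H(p)$ with $\beta<\alpha$ such that $R(p\cup a,\beta)$ for all answers $a$ to $S$.
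\end{enumerate}
\end{definition}

In the next two subsections we argue inside $\M$.

\subsection{Backtracking}

The attacker need not ask the questions of highest rank. She can assume that they are answered affirmatively. When a counterexample turns up, or a lighter one than she had before, she returns to the question concerned and corrects its answer.

\begin{lemma}[Backtracking]\label{l:back}
If there is a $(k+1)$-attack of height $\alpha_0$, then there is a $k$-attack of height $e(\alpha_0)$.
\end{lemma}

\begin{proof}
Let $R$ be the given attack. A \emph{run} is a finite, possibly empty, sequence $r=\seq{(S_i,a_i,\alpha_i):1\leq i\leq l}$ such that, with $r_i:=p_0\cup a_1\cup\dots\cup a_i$, we have for $1\leq i\leq l$:
\begin{itemize}
\item $S_i$ is a question of rank $\leq k+1$, and $a_i$ is an answer to it;
\item $\alpha_i<\alpha_{i-1}$, and $R(r_{i-1}\cup a,\alpha_i)$ for \emph{all} answers $a$ to $S_i$.
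\end{itemize}
In particular, $R(r_l,\alpha_l)$. If $S_i$ has rank $k+1$, then $a_i$ contains exactly one claim of that rank, of the form $S_i^{w_i}$ with $w_i\leq\Omega$. Otherwise $a_i$ contains no such claim, and we put $w_i:=0$. Define
\[
o(r):=e(\alpha_1)\cdot w_1+\dots+e(\alpha_l)\cdot w_l+e(\alpha_l).
\]
Two operations on runs decrease this ordinal.
\begin{itemize}
\item \emph{Extension} by one triple. Indeed, for $\beta<\alpha_l$ and $w\leq\Omega$ we have
\[
e(\beta)\cdot w+e(\beta)<e(\beta)\cdot\omega^{\Omega+1}=e(\beta+1)\leq e(\alpha_l).
\]
\item \emph{Correction} at an $i$ for which $S_i$ has rank $k+1$: delete the later triples, and replace $a_i$ by an answer containing $S_i^w$ with $w<w_i$. Indeed, $e(\alpha_i)\cdot w+e(\alpha_i)\leq e(\alpha_i)\cdot w_i$, and in $o(r)$ the latter term is followed by a nonzero sum.
\end{itemize}

Say that a position $p$ \emph{supports} $r$ if $p$ contains all claims of $r_l$ of rank $\leq k$ and $\alpha_0,\dots,\alpha_l\in H(p)$. In this case every larger position supports $r$ as well, and $H(r_l)\subseteq H(p)$. Moreover $o(r)\in H(p)$, because each $w_i$ is $0$, or $\Omega$, or a $\xi$ for which $a_i$ contains $\xi\in I$. Now define
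\[
R'(p,\rho)\quad:\Longleftrightarrow\quad\mbox{$p$ supports a run $r$ with $o(r)=\rho$}.
\]
The empty run gives $R'(p_0,e(\alpha_0))$. To verify $(*)$ for $R'$, suppose that $p$ supports $r$ and is not contradictory. If $r_l$ is not contradictory, let $S$ and $\beta\in H(r_l)\subseteq H(p)$ be provided by $(*)$ for $R(r_l,\alpha_l)$. There are three cases.

\smallskip

\noindent(i) \emph{$r_l$ is contradictory.} Since $p$ is not, the contradiction involves a claim of rank $k+1$. As $r_l$ has no claims of higher rank, it is an instance of (C3) formed by $S_i^{w_i}$, $A[b]$ and $B[b]$, where $S_i=A[v]\str{v}B[v]$ has rank $k+1$ and $w:=|b|_{S_i}<w_i$. The claims $A[b]$ and $B[b]$ have rank $\leq k$ and so belong to $p$. Correcting $a_i$ to $\{A[b],B[b],S_i^w\}$ therefore gives a run $r'$ supported by $p$.

\smallskip

\noindent(ii) \emph{$r_l$ is not contradictory, and $S$ has rank $k+1$.} Extending $r$ by $(S,\{S\},\beta)$ gives a run $r'$ supported by $p$.

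\smallskip

\noindent In both cases $o(r')<o(r)$, $o(r')\in H(p)$, and $R'(q,o(r'))$ for all positions $q\supseteq p$. So any question of rank $0$, say $0\in I$, satisfies $(*)$.

\smallskip

\noindent(iii) \emph{$r_l$ is not contradictory, and $S$ has rank $\leq k$.} For every answer $a$ to $S$, the position $p\cup a$ supports the extension of $r$ by $(S,a,\beta)$. The ordinal of this extension is
\[
e(\alpha_1)\cdot w_1+\dots+e(\alpha_l)\cdot w_l+e(\beta).
\]
It does not depend on $a$, belongs to $H(p)$, and is less than $o(r)$. So $S$ satisfies $(*)$.
\end{proof}

\subsection{Collapsing}

Against questions of rank $0$ the defender keeps a gap between the notations that he has put into $I$ and those that he has excluded. The function $\psi$ tells him where to divide the gap.

\begin{lemma}[Collapsing]\label{l:collapse}
There is no $0$-attack of height $\gamma$.
\end{lemma}

\begin{proof}
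Suppose that $R$ is one. Call a triple $(p,\sigma,\alpha)$ \emph{good} if $R(p,\alpha)$, both $\sigma$ and $\alpha$ belong to $C(\sigma)$, and every claim in $p$ is
\begin{itemize}
\item a true $\ltwo$ sentence, or
\item of the form $\xi\in I$ with $\xi<\psi(\sigma)$, or
\item of the form $\eta\notin I$ with $\eta\geq\psi(\sigma+\omega^\alpha)$.
\end{itemize}
The \emph{value} of the triple is $\psi(\sigma+\omega^\alpha)$. The triple $(p_0,0,\gamma)$ is good and has the standard value $\delta$. By $\TI$ there is a good triple $(p,\sigma,\alpha)$ of least value.

Since $\psi(\sigma)<\psi(\sigma+\omega^\alpha)$, the position $p$ is not contradictory. Let $S$ and $\beta<\alpha$ be provided by $(*)$. By Lemma~\ref{l:psi}(1),(3) we have $\beta\in H(p)\subseteq C(\sigma)$. For $\tau:=\sigma+\omega^\beta$,
\[
\sigma\;<\;\tau\;<\;\tau+1\;<\;\tau+1+\omega^\beta\;<\;\sigma+\omega^\alpha .
\]
These five notations belong to $C(\sigma)$. By Lemma~\ref{l:psi}(2),(4) they are normal, and $\psi$ preserves the inequalities between them. We now choose an answer $a$ to $S$.

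\smallskip

\noindent(i) If $S$ belongs to $\ltwo$, let $a$ be its only answer. Then $(p\cup a,\sigma,\beta)$ is good, with value $\psi(\tau)$.

\smallskip

\noindent(ii) If $S$ is $\xi\in I$ with $\xi>\psi(\tau)$, let $a:=\{\psi(\tau)\notin I\}$. Again $(p\cup a,\sigma,\beta)$ is good, with value $\psi(\tau)$.

\smallskip

\noindent(iii) If $S$ is $\xi\in I$ with $\xi\leq\psi(\tau)$, let $a:=\{S\}$. Since $\xi<\psi(\tau+1)$, the triple $(p\cup a,\tau+1,\beta)$ is good, with value $\psi(\tau+1+\omega^\beta)$.

\smallskip

\noindent In each case the new value is below $\psi(\sigma+\omega^\alpha)$, which contradicts minimality.
\end{proof}

\subsection{Existence of admissible cuts}

Recall that a structure is \emph{recursively saturated} if it realizes every finitely satisfiable recursive set of formulas in one free variable and finitely many parameters. Every structure for a finite language is elementarily equivalent to a countable recursively saturated one; see Barwise and Schlipf \cite{bs}.

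\begin{theorem}\label{t:cut}
Every model of $\aca+\TI$ is elementarily equivalent to a model that has an admissible cut.
\end{theorem}

\begin{proof}
We may assume that the given model $\M$ is countable and recursively saturated. By compactness it suffices to find, for any finitely many stroke formulas $B[\xi]$, an $I$ that satisfies (I1), (I2), and (I3) for the classes $\{\xi\in I:B[\xi]\}$ with arbitrary parameters. Choose $\Phi$ as in Subsection~\ref{ss:game} so that it contains $(\xi\in I)\str{\xi}B[\xi]$ for each of these $B$.

\smallskip

\noindent\emph{Step 1: all questions can be answered.} For standard $n$ we define $\ltwo$ formulas $W_n[p]$ which say that the defender can survive $n$ more rounds:
\begin{align*}
W_0[p]\;&:\Longleftrightarrow\;\mbox{$p$ is not contradictory},\\
W_{n+1}[p]\;&:\Longleftrightarrow\;\mbox{$W_n[p]$, and every question has an answer $a$ with $W_n[p\cup a]$}.
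\end{align*}
Suppose that $W_N[p_0]$ fails for some $N$. Then
\[
R(p,\alpha)\;:\Longleftrightarrow\;\bigvee_{n\leq N}(n\leq\alpha\land\neg W_n[p])
\]
is an $m$-attack of height $\omega$: in $(*)$ take $\beta:=n-1$ for the least $n$ with $\neg W_n[p]$. Applying Lemma~\ref{l:back} $m$ times, we obtain a $0$-attack of height $\gamma$, contrary to Lemma~\ref{l:collapse}. So $p_0$ satisfies all $W_n$.

If a position $p$ satisfies all $W_n$ and $S$ is a question, then the conditions ``$a$ is an answer to $S$ and $W_n[p\cup a]$'', for $n=0,1,\ldots$, are finitely satisfiable. By recursive saturation a single $a$ satisfies them all. Going through the countably many questions in this way, we obtain positions $p_0\subseteq p_1\subseteq\cdots$ that satisfy all $W_n$. Their union $P$ is not contradictory and includes an answer to every question. Let $I$ consist of those $\xi$ for which $P$ contains the claim $\xi\in I$.

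\smallskip

\noindent\emph{Step 2: (I1) and (I2).} By the choice of $p_0$ and (C2), $I$ contains $\omega$ but not $\delta$. If $\xi$ is not in $I$, then $P$ contains a claim $\eta\notin I$ with $\eta<\xi$, and by (C2) all elements of $I$ are below $\eta$. Hence $I$ is an initial segment, and its complement has no least element. A class definable in $\M$ that includes this complement contains $\delta$, so it has a least element. That element must lie in $I$.

\smallskip

\noindent\emph{Step 3: (I3).} We show by induction on the rank that a question $S$ belongs to $P$ if and only if it is true in $(\M,I)$. For rank $0$ this follows from the definition of answers, (C1), and the definition of $I$. Let $S=A[v]\str{v}B[v]$. If $S$ is true, then by the induction hypothesis $P$ contains no pair $A[b],B[b]$, so the answer to $S$ is $\{S\}$. If $S$ is false, then $P$ does contain such a pair, so $S=S^\Omega$ is not in $P$ by (C3).

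Now consider one of the given formulas $B[\xi]$, with parameters such that $\{\xi\in I:B[\xi]\}$ is nonempty. The question $S:=(\xi\in I)\str{\xi}B[\xi]$ is false, so its answer in $P$ has the form $\{\eta\in I,\,B[\eta],\,S^\eta\}$. Thus $\eta$ belongs to the class. For a smaller member $\eta'$, the claims $\eta'\in I$ and $B[\eta']$ would be in $P$, and together with $S^\eta$ they would form an instance of (C3). So $\eta$ is the least element.
\end{proof}

\section{Reduction to $\ca+\TI$}\label{s:reduction}

It remains to turn an admissible cut into a model of set theory. As in \cite{jr}, sets are represented by trees that are ranked by ordinal notations.

\subsection{Trees with heights in a cut}

Let $\M$ be a model of $\atr$. A \emph{tree} is a nonempty set $T\subseteq\Nbb^{<\Nbb}$ of $\M$ that is closed under initial segments, and it is \emph{suitable} if it has no infinite path in $\M$. For $s\in T$ let $T^s:=\{t:s{}^\frown t\in T\}$. The trees $T^{\seq{n}}$ with $\seq{n}\in T$ are the \emph{children} of $T$. We need two facts about $\atr$.
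\begin{enumerate}
\item[(F1)] The choice schema $\ac$ holds \cite[Theorem V.8.3]{simpson}. Consequently, $\Delta^1_1$ comprehension holds, and the $\Sigma^1_1$ and the $\Pi^1_1$ formulas are closed under number quantifiers, up to equivalence.
\item[(F2)] On the suitable trees there is an equivalence relation $=^*$, given there both by a $\Sigma^1_1$ and by a $\Pi^1_1$ formula, such that $Q=^*T$ if and only if every child of either tree is $=^*$ to a child of the other \cite[Section VII.3, in particular Lemma VII.3.17]{simpson}.
\end{enumerate}
We write $Q\in^*T$ if $Q$ is $=^*$ to a child of $T$. Let $n^*$ be the tree of strictly descending sequences of numbers below $n$. For a set $X$ put $X^*:=\{\seq{}\}\cup\{\seq{n}{}^\frown s:n\in X,\ s\in n^*\}$. The children of $n^*$ are the $i^*$ with $i<n$, and those of $X^*$ are the $n^*$ with $n\in X$.

A tree $T$ is a \emph{$\xi$-tree} if $\M$ contains a \emph{ranking} $f\colon T\to\{\eta:\eta<\xi\}$, that is, a function with $f(t)<f(s)$ whenever $t$ properly extends $s$. This is a $\Sigma^1_1$ condition. The children of $T$ are then $\eta$-trees for $\eta:=f(\seq{})<\xi$. All $n^*$ and $X^*$ are $(\omega+1)$-trees.

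Now let $I$ be an admissible cut of $\M$. If $\xi\in I$, then $\xi+1\in I$, by (I1) and by (I2) for the class $\{\eta:\eta>\xi\}$. Also, every $\xi$-tree with $\xi\in I$ is suitable, since the ranks along a path would violate (I3).

\begin{definition}
The $\ltset$ structure $\K$ is defined as follows. Its sets are the $\xi$-trees with $\xi\in I$, and membership is $\in^*$. The constants $\emp$ and $\om$ denote $0^*$ and $\Nbb^*$. Its relations are the sets $X$ of $\M$, and $X(T)$ means $T\in^*X^*$.
\end{definition}

The atomic formulas, and hence all formulas, are invariant under $=^*$ in $\K$. Since $\K$ contains the children of its trees, a quantifier bounded by $T$ can be read as a number quantifier over the children $T^{\seq{n}}$. By (F2), the defined equality of $\K$ is therefore $=^*$. By (F1) and (F2), \emph{every $\Delta_0$ formula is equivalent, for arguments from $\K$, both to a $\Sigma^1_1$ and to a $\Pi^1_1$ formula of $\ltwo$}. These formulas do not mention $I$.

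One lemma supplies all the sets that we need.

\begin{lemma}\label{l:gather}
Let $X$ be a set of $\M$ and $G[n,T]$ a $\Sigma^1_1$ formula with parameters. Suppose that for every $n\in X$ there is a tree $T$ in $\K$ with $G[n,T]$. Then $\K$ contains a tree $Q$ such that $\{n:\seq{n}\in Q\}=X$ and $G[n,Q^{\seq{n}}]$ for all $n\in X$.
\end{lemma}

\begin{proof}
The $\ltwo$ formula
\[
(\forall n\in X)\,\exists T\,(T\mbox{ is a $\xi$-tree}\land G[n,T])
\]
holds for all $\xi\notin I$. By (I2) it holds for some $\xi\in I$. Use $\ac$ to choose such trees $T_n$, together with rankings $f_n$, for all $n\in X$. Put
\[
Q:=\{\seq{}\}\cup\{\seq{n}{}^\frown s:n\in X,\ s\in T_n\}.
\]
The ranking with $f(\seq{}):=\xi$ and $f(\seq{n}{}^\frown s):=f_n(s)$ shows that $Q$ is a $(\xi+1)$-tree.
\end{proof}

\begin{theorem}\label{t:model}
Let $\M$ be a model of $\atr$ with an admissible cut $I$.
\begin{enumerate}[(1)]
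\item $\K$ is a model of $\kp$.
\item For every $\ltwo$ sentence $\Fcal$, we have $\M\models\Fcal$ if and only if $\K\models\Fcal_0$.
\item If $\M$ satisfies $\Pi^1_1$ comprehension, then $\K$ satisfies $\cas$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have already seen (Equality), and (Sub $\om$) and (Empty set) hold by definition. For trees $a,b$ of $\K$, four further axioms follow from Lemma~\ref{l:gather}:
\[
\begin{array}{l|l|l}
 & X & G\\ \hline
\mbox{(Pair)} & \{0,1\} & (n=0\land T=a)\lor(n=1\land T=b)\rule{0pt}{2.8ex}\\[0.5ex]
\mbox{(Union)} & \{(i,j):\seq{i,j}\in a\} & T=a^{\seq{i,j}},\mbox{ where }n=(i,j)\\[0.5ex]
\mbox{($\Delta_0$-Sep)} & \{n:\seq{n}\in a\land D[a^{\seq{n}}]\} & T=a^{\seq{n}}\\[0.5ex]
\mbox{($\Delta_0$-Col)} & \{n:\seq{n}\in a\} & D[a^{\seq{n}},T]
\end{array}
\]
Here the equations are identities of trees in $\M$. In the third row $X$ exists by $\Delta^1_1$ comprehension, and in the last row we use the $\Sigma^1_1$ form of $D$.

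For ($\in$-Ind), suppose that $A[x]$ fails somewhere in $\K$. The structure $\K$ is definable in $(\M,I)$. So by (I3) there is a least $\xi\in I$ such that $A$ fails for some $\xi$-tree $T$. Then $A$ holds for all children of $T$, and the premise of ($\in$-Ind) is false.

For (Infinity), note that in $\K$ the set $0^*$ is empty and $(n+1)^*=n^*\cup\{n^*\}$. As the elements of $n^*$ are the $i^*$ with $i<n$, every $n^*$ satisfies $\FinOrd$. The converse follows by $\in$-induction. If $\FinOrd[a]$ and $a$ is nonempty, then $a=x\cup\{x\}$ for some $x\in a$, and $\FinOrd[x]$. Hence $x=n^*$ for some $n$, and $a=(n+1)^*$.

\smallskip

(2) If $i<n$, then $i^*\in^*n^*$, so $i^*\neq^*n^*$ by ($\in$-Ind). Thus $n\mapsto n^*$ is, modulo $=^*$, a bijection from the numbers of $\M$ onto the elements of $\om$ that preserves zero, successor and order. It also preserves sums and products: these obey the same recursion equations on both sides, and induction on the numbers holds for all $\ltwo(I)$ formulas by (I1) and (I3). Finally, $X(n^*)$ holds if and only if $n\in X$. So $\M$ is isomorphic to the structure that the natural translation describes in $\K$.

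\smallskip

(3) By the $\Pi^1_1$ form of $D$, the condition $\K\models\forall YD[n^*,Y]$ is a $\Pi^1_1$ condition on $n$. Its parameters, whether trees or relations, are sets of $\M$. The set $Z$ that it defines in $\M$ is the relation required by $\cas$.
\end{proof}

\subsection{Conservativity}

\begin{theorem}[J\"ager and Rathjen]\label{t:main}
For every sentence $\Fcal$ of $\ltwo$,
\[
\kp+\cas\vdash\Fcal_0\quad\Longrightarrow\quad\ca+\TI\vdash\Fcal.
\]
\end{theorem}

\begin{proof}
Suppose that $\ca+\TI$ does not prove $\Fcal$. By completeness and Theorem~\ref{t:cut}, there is a model $\M$ of $\ca+\TI+\neg\Fcal$ with an admissible cut. Since $\ca$ includes $\atr$, Theorem~\ref{t:model} shows that $\K$ is a model of $\kp+\cas+\neg\Fcal_0$.
\end{proof}

\begin{remark}
The converse implication is classical. In $\kp$, the notations whose predecessors are order isomorphic to an ordinal form a progressive class by $\Sigma$ collection, and ($\in$-Ind) gives transfinite induction along this class for all formulas. The well-ordering proof for $\mathsf{ID}_1$, for which see \cite{arai-lectures}, shows that the class contains each $\psi(\omega_n[\Omega+1])$.
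\end{remark}

\section{Extensions}

Beyond its consequence $\atr$, we used $\Pi^1_1$ comprehension only in Theorem~\ref{t:model}(3). So the same argument gives a general result.

\begin{theorem}\label{t:general}
Let $\mathsf{T}$ be a set of $\ltwo$ sentences that implies $\atr$, and let $\mathsf{T}^*$ be the set of their natural translations. For every $\ltwo$ sentence $\Fcal$,
\[
\kp+\mathsf{T}^*\vdash\Fcal_0\quad\Longrightarrow\quad\mathsf{T}+\TI\vdash\Fcal.
\]
\end{theorem}

\begin{proof}
If $\mathsf{T}+\TI+\neg\Fcal$ is consistent, then it has a model with an admissible cut by Theorem~\ref{t:cut}. By Theorem~\ref{t:model}(1),(2), $\K$ satisfies $\kp+\mathsf{T}^*+\neg\Fcal_0$.
\end{proof}

This includes the reductions of the admissible extensions of $\atr$ and of bar induction $\mathsf{BI}$ to $\atr+\TI$ and $\mathsf{BI}+\TI$ in the last section of \cite{jr}.

We close with the sources of the argument. The ranked trees, and the use of $\ac$ to gather them into one tree, are taken from J\"ager and Rathjen \cite{jr}, who build on Simpson \cite{simpson}. Constructing cuts by a game of questions goes back to Kirby and Paris \cite{kirby-paris}, and Avigad and Sommer \cite{avigad-sommer} use initial segments of nonstandard models for the ordinal analysis of arithmetic. The passage from finite to infinite plays is the usual treatment of closed games in recursively saturated models.

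Lemma~\ref{l:back} does the work of both the derivation of $\in$-induction and predicative cut elimination. Its mechanism of default answers and corrections is that of Hilbert's substitution method, with an ordinal assignment in the manner of Ackermann \cite{ackermann}; see also Coquand's backtracking games \cite{coquand} and Avigad's update procedures \cite{avigad-update}. The substitution method was extended to inductive definitions by Arai \cite{arai} and Towsner \cite{towsner}, and Avigad \cite{avigad-kp} analyzed $\kp$ by recursion on ordinal notations in place of cut elimination. These are the closest precedents in method. In Lemma~\ref{l:collapse}, the bookkeeping with $\psi(\sigma+\omega^\alpha)$ comes from the collapsing theorem of Buchholz \cite{buchholz92}, which is also the one used in \cite{jr}. Other recent approaches at the level of $\BH$ are Jeon's functorial version of operator controlled derivations for $\kp$ \cite{jeon} and the reflection calculus for $\mathsf{BI}$ of Pakhomov and Lazar \cite{pakhomov-lazar}.

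\end{document}
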